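\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Expand}{\mathsf{Expand}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Explore}{\mathsf{Explore}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Query Complexity of\\Local Bipartite Densest Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of a large bipartite graph must one read to learn that a given vertex lies in a small dense block, and to find that block? For the density $d(S,T)=e(S,T)/\sqrt{|S||T|}$ and blocks with at most $k$ vertices per side, Kapralov, \L\k{a}cki, Lattanzi and Weissenberg recently gave a deterministic constant-factor local approximation that makes $O_\epsilon(k^{4+\epsilon})$ neighbor queries. We prove that the exponent $4$ is optimal for deterministic algorithms, and that randomization lowers it.

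Our main result is that the randomized exponent is exactly $5/2$ for two tasks. The first is to estimate the density within a polylogarithmic factor, in an arbitrary graph. The second is to find a constant-factor approximation that overlaps the block, when the block is denser than the rest of the graph by a polylogarithmic factor. We also find a constant-factor approximation in an arbitrary graph with $O_\epsilon(k^{3+\epsilon})$ queries; for this last task a gap between the exponents $5/2$ and $3$ remains.

The main new tool is a pruned power iteration that works from samples of its iterates. It draws the samples from collisions between adjacency lists and corrects their bias by a recursive test, whose cost is controlled by the spectral radius.
\end{abstract}

\section{Introduction}

A group of fraudulent accounts that review the same products forms a dense block in a bipartite graph, and the accounts can disguise the block by adding many unrelated edges \citep{Hooi}. An investigator who knows one suspicious vertex would like to confirm that the block exists, and to find it, while reading as little of the graph as possible.

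Let $G$ be a finite simple bipartite graph with sides $L$ and $R$. Following \citet{KV}, the density of nonempty sets $X\subseteq L$ and $Y\subseteq R$ is
\[
d(X,Y)=\frac{e(X,Y)}{\sqrt{|X||Y|}},
\]
and we write $d^*(G)$ for its maximum. A \emph{local algorithm} is given a seed vertex $v$ and an integer $k$. A \emph{neighbor query} asks for the $i$th entry of an adjacency list, and is answered by $\bot$ if there is none. The lists are in arbitrary order. The algorithm queries and outputs only vertices that it has seen, namely $v$ and the answers to earlier queries. Its output is compared with an unknown \emph{target} $(S,T)$ that contains $v$ and has at most $k$ vertices per side.

\citet{Andersen} introduced this problem and obtained a logarithmic approximation. \citet{KLLW} obtained a constant approximation, with an output of $O_\epsilon(k^{2+\epsilon})$ vertices, and showed that an output of $o(k^2)$ vertices cannot be guaranteed. Their algorithm reads about $k^2$ lists with up to $k^2$ entries each, so the number of queries needed was known only to lie between $k^2$ and $k^{4+\epsilon}$. They also asked whether, under suitable assumptions, the output can be made to overlap the target.

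\subsection{Our results}

We use the same class of targets as \citet{KLLW}. They show that every pair with an edge contains such a target of at least the same density.

\begin{definition}[Cohesive target]
A pair $S\subseteq L$, $T\subseteq R$ with $e(S,T)>0$ is \emph{cohesive} if each vertex of $S$ has at least $e(S,T)/(2|S|)$ neighbors in $T$, and each vertex of $T$ has at least $e(S,T)/(2|T|)$ neighbors in $S$.
\end{definition}

Throughout, $k$ is sufficiently large, $\ell=\lceil\log_2(2k)\rceil$, and $\widetilde O$ hides powers of $\ell$. We write $G_0$ for $G$ without the edges between $S$ and $T$.

\begin{theorem}[Main result]\label{thm:main}
There are an absolute constant $C$ and randomized local algorithms with the following guarantees. Each holds with probability at least $2/3$, for every cohesive target with $|S|,|T|\le k$ and every seed in $S\cup T$.
\begin{enumerate}[label=(\roman*),nosep]
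\item \emph{Estimation.} With $\widetilde O(k^{5/2})$ queries we obtain a number $\hat d$ with
\[
d(S,T)/\ell^{C}\le\hat d\le d^*(G).
\]
The upper bound holds, with the same probability, for every graph and every seed.
\item \emph{Recovery.} Let $0<\epsilon\le1$, and suppose that $d^*(G)\le2d(S,T)$ and $d^*(G_0)\le d(S,T)/\ell^{C/\epsilon}$. With $O_\epsilon(k^{5/2+\epsilon})$ queries we obtain sets $X,Y$ with
\[
d(X,Y)=\Omega(d(S,T)),\qquad |X\cap S|=\Omega(|X|),\qquad |Y\cap T|=\Omega(|Y|).
\]
Moreover, all but an $o(1)$ fraction of the edges between $X$ and $Y$ are target edges, and $|X\cap S|\,|Y\cap T|=\Omega(d(S,T)^2)$.
\end{enumerate}
\end{theorem}

In (ii) the output has $O(k)$ vertices, and if $d(S,T)=\Omega(k)$ it contains a constant fraction of both $S$ and $T$. Under this hypothesis any constant-factor approximation overlaps the target, so the substance of (ii) is the number of queries. With no hypothesis on the rest of the graph, we save a factor of $k$.

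\begin{theorem}[Constant factor in every graph]\label{thm:search}
For $0<\epsilon\le1$ there is a randomized local algorithm that uses $O_\epsilon(k^{3+\epsilon})$ queries and time. For every cohesive target with $|S|,|T|\le k$ and every seed in $S\cup T$, with probability at least $1-1/k$ it returns sets with $O_\epsilon(k^{2+\epsilon})$ vertices and density $\Omega(\epsilon^{3/2}d(S,T))$.
\end{theorem}

The lower bounds apply to both kinds of output. Say that an algorithm is \emph{$\alpha$-approximate} if, from every seed in every cohesive target with at most $k$ vertices per side, it returns a pair of density at least $d(S,T)/\alpha$, or else if it satisfies Theorem~\ref{thm:main}(i) with $\alpha$ in place of $\ell^C$.

\begin{theorem}[Limitations]\label{thm:lower}
Let $1\le\alpha\le k^{1/5}$.
\begin{enumerate}[label=(\roman*),nosep]
\item A deterministic $\alpha$-approximate algorithm needs $\Omega(k^4/\alpha^4)$ queries.
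\item A randomized one with success probability $2/3$ needs $\Omega(k^{5/2}/\alpha^4)$ queries.
\end{enumerate}
In the hard instances, the target is complete bipartite and $G_0$ is a forest with $d^*(G_0)\le k/\alpha$.
\end{theorem}

Thus the exponent of \citet{KLLW} is optimal for deterministic algorithms, and both exponents in Theorem~\ref{thm:main} are optimal for randomized ones. We do not determine the exponent for the task of Theorem~\ref{thm:search}, which lies between $5/2$ and $3$.

\subsection{Our technique}

For this overview, suppose that the target is $d$-regular, and ignore logarithms. A vertex of degree $d^2$ already gives a star of density $d$, so all lists can be taken to be shorter than $d^2$. Power iteration from the seed produces layers $U_0,U_1,\ldots$ of up to $k^2$ vertices. In the expensive case, the next layer consists of the vertices with about $d$ neighbors in the current one. Reading all lists of a layer costs $k^2d^2$.

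\paragraph{Reading fewer lists.}
A vertex with $d$ neighbors in $U_t$ has a neighbor in a random $1/d$ fraction of $U_t$. Reading only the lists of this sample costs $k^2d$. The peeling step of \citet{KLLW} needs all edges of a layer, so we replace it by a branching process on sets that uses only approximate degrees. This gives Theorem~\ref{thm:search}.

\paragraph{Sampling by collisions.}
If only a $1/d$ fraction of each layer is used, then only that fraction has to be found. We read each entry of the sampled lists with probability $1/\sqrt d$, and look for vertices that appear twice. A vertex of the next layer does so with probability about $1/d$. The cost is $k^2\sqrt d\le k^{5/2}$.

\paragraph{Removing the bias.}
The probability of a collision is quadratic in the number of sampled neighbors. If this were left uncorrected, the distortion would be squared at every step. We therefore have to estimate the number of neighbors in $U_t$ of each of the $k^2/d$ colliding vertices $w$. Searching the list of $w$ for members of our sample would cost $d^2$ per vertex, and the saving would be lost.

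We use instead the entries that were read in the \emph{previous} step. They form a table that contains a $1/\sqrt d$ fraction of $U_t$, mixed with many irrelevant vertices. Reading $d^{3/2}$ entries of the list of $w$ is enough to meet this table. Each vertex that we meet must itself be tested for membership in $U_t$, so the test is recursive.

\paragraph{Paying for the recursion.}
A test stops as soon as it has seen too many neighbors. With this rule, the expected cost of the whole recursion is bounded by a count of walks from the seed. If the spectral radius is well below $d$, the total is $k^2\sqrt d$. A run that exceeds its budget is therefore itself evidence of a dense subgraph.

\subsection{Related Work}

Pruned power iteration, and the passage from norm growth to dense level sets, are due to \citet{Andersen}; see also \citet{BL}. From \citet{KLLW} we take the degree guesses, the use of stars to cap list lengths, and the idea that an exponent $p>2$ turns a sum over dyadic scales into a geometric series. Their paper also surveys seeded variants of densest subgraph.

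Sampling is a standard tool for global densest subgraph \citep{MTVV}, and \citet{EMR} use recursive sampled degree tests to estimate arboricity. The bounds in these works grow with the size of the graph. \citet{MW} approximate top eigenvectors locally, with access to the adjacency matrix. Collision statistics and birthday lower bounds in the adjacency-list model go back to \citet{GR02,GR11}, and our proof of Theorem~\ref{thm:lower}(ii) follows their method. Meeting a stored search from the opposite direction is familiar from PageRank estimation \citep{LBGS}. Here the stored search is nonlinear and is available only through recursive tests.

\section{The local algorithms and their analysis}

\subsection{Guesses and masses}

We use two known facts.

\begin{lemma}[{\citealp[Lemma~2.3]{KLLW}}]\label{lem:guess}
For a cohesive target with $|S|,|T|\le k$, there are powers of two $a,b\in[1,k]$ such that each vertex of $S$ has at least $a$ neighbors in $T$, each vertex of $T$ has at least $b$ neighbors in $S$, $\sqrt{ab}>d(S,T)/4$, $a|S|\le2bk$ and $b|T|\le2ak$.
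\end{lemma}

\begin{lemma}[{\citealp[Lemma~1]{Andersen}; see \citealp[Lemma~C.3]{KLLW}}]\label{lem:spectral}
A bipartite graph $G$ of maximum degree $\Delta\ge1$ has spectral radius $\lambda(G)\le72(1+\log_2\Delta)\,d^*(G)$.
\end{lemma}

A star shows that $\Delta\le d^*(G)^2$. Hence $\lambda(G)=O(\ell\,d^*(G))$ whenever $d^*(G)\le2k$.

All our algorithms try the at most $\ell^2$ pairs $(a,b)$, and we call the pair of Lemma~\ref{lem:guess} the \emph{correct} guess. Fix a guess, and put
\[
\mu=\min\{a,b\},\qquad \nu=\max\{a,b\},\qquad h_*=2\mu k,\qquad H=S\cup T.
\]
The \emph{parameter} of the side $L$ is $a$, and that of $R$ is $b$. A set $U$ on a side with parameter $\tau$ has \emph{mass} $m(U)=\tau|U|$.

Before using any list we query its position $ab$. If this position is occupied, the guess ends with a \emph{star} of density $\sqrt{ab}$. So all lists that we use, including that of $v$, are shorter than $ab$. For the correct guess,
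\begin{equation}\label{eq:start}
m(S),\,m(T)\le h_*,\qquad m(N(v))\le\nu ab,\qquad m(N(v)\cap H)\ge ab.
\end{equation}
Finally, let $\eta=c_0/\ell$ and $s=\lceil C_0\ell^3\rceil$, where $c_0$ is a small constant and $C_0$ is a large constant depending on $c_0$.

\subsection{Search with sampled lists}

Fix $0<\epsilon\le1$. Let $p=2+\epsilon$, $\gamma=\epsilon/6$ and $\beta=c\epsilon^3$, for a small absolute constant $c$. In this subsection $U$ is an explicitly listed set on a side with parameter $\tau$, and $\tau'$ is the other parameter.

\paragraph{The procedure $\Expand(U,j)$.}
If $|U|<j$, return the empty set. Otherwise sample each vertex of $U$ with probability $\sigma=\min\{1,s/j\}$ and read the sampled lists. Let $U'$ consist of the vertices with at least $\sigma j/2$ sampled neighbors, and let $\kappa=\beta ab|U|/j^2$. If $|U'|\ge\kappa$, halt the whole search, and output $U$ together with $\lceil\kappa\rceil$ vertices of $U'$. Otherwise return $U'$.

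\medskip
By Chernoff bounds, except with probability $(|U|ab+2k)e^{-\Omega(s)}$, the call ends with a star or has these properties:
\begin{itemize}[nosep]
\item every target vertex with at least $j$ neighbors in $U$ is in $U'$;
\item every vertex of $U'$ has at least $j/8$ neighbors in $U$;
\item at most $2\sigma|U|$ lists are read.
\end{itemize}
(For the second property, it suffices to consider neighbors of vertices with short lists.) Write $g=\tau'/j$. The call then makes $O(sg\,m(U))$ queries, and any output has density at least $(j/8)\sqrt{\kappa/|U|}=\sqrt{\beta ab}/8$. A returned set always satisfies
\begin{equation}\label{eq:expand}
m(U')\le\beta g^2m(U).
\end{equation}

\paragraph{The procedure $\Search(U,h)$.}
We explore a tree. Each node holds a set and two labels: an upper bound $M$ on the mass of the set, and a conjectured lower bound $h$ on the mass of its target part. The root holds $U$, with labels $m(U)$ and $h$. A node with a nonempty set $U$ and labels $(M,h)$ has the following children.
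\begin{itemize}[nosep]
\item \emph{Stay:} the set $\Expand(\Expand(U,\tau'),\tau/2)$, with labels $(4\beta^2M,\ h/2)$.
\item \emph{Grow by $i$}, for $1\le i\le\log_2\tau'$: the set $\Expand(U,\tau'2^{-i})$, with labels $\bigl(\beta4^iM,\ \tfrac{\gamma}{16}2^{(1-\gamma)i}h\bigr)$.
\end{itemize}
A child is created only if its second label is at most $h_*$. By \eqref{eq:expand}, the first label is always a valid upper bound.

\begin{proposition}\label{prop:search}
Let $1\le h\le h_*$, and suppose that $\mathcal M=m(U)(h_*/h)^p$ is at most $k^{10}$. With probability at least $1-k^{-10}$, $\Search(U,h)$ takes time $\widetilde O_\epsilon(\mathcal M+ab)$, and any output has density at least $\sqrt{\beta ab}/8$ and $O(\mathcal M/\mu+ab)$ vertices. If the guess is correct and $m(U\cap H)\ge h$, then in the same event there is an output.
\end{proposition}

\begin{proof}
Since $(1-\gamma)p\ge2+\epsilon/2$, the sum of $M/h^p$ over the children of a node is at most its value at the node times
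\[
4\beta^22^p+\beta\Bigl(\frac{16}{\gamma}\Bigr)^p\sum_{i\ge1}2^{-\epsilon i/2}=O(\beta/\epsilon^3)\le\frac12.
\]
All second labels are at most $h_*$, so the first labels sum to at most $2\mathcal M$ over the whole tree. In particular, at most $2\mathcal M$ nodes have nonempty sets, and a union bound covers all calls to $\Expand$.

Growing by $i$ costs $O(s2^iM)$ queries, which is $O(s/\beta)$ times the first label of the child. Staying costs $O(sM)$. This gives the time bound. Each side of an output has mass at most some first label, up to one vertex, unless the output is a star. This gives the size bound.

Now let the guess be correct, and consider a node whose target part $B=U\cap H$ has mass at least $h$. We show that some child has the same property. Let $B'$ consist of the target vertices with at least $\tau'$ neighbors in $B$. If at least half of the vertices of $B$ have at least $\tau/2$ neighbors in $B'$, then the \emph{stay} child contains all these vertices.

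Otherwise at least $\tau|B|/4=m(B)/4$ edges go from $B$ to target vertices with fewer than $\tau'$ neighbors in $B$. Put such a vertex in class $i\ge1$ if its number of neighbors in $B$ lies in $[\tau'2^{-i},\tau'2^{1-i})$. As $\sum_{i\ge1}2^{-\gamma i}\le2/\gamma$, some class $i$ receives at least $\frac\gamma82^{-\gamma i}m(B)$ edges. Its mass is then at least $\frac\gamma{16}2^{(1-\gamma)i}m(B)$, and it is at most $h_*$ by \eqref{eq:start}. So the child that grows by $i$ is created, and it contains this class.

If there were no output, we would obtain an infinite path of nonempty sets, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
For each guess, run $\Search(N(v),ab)$, aborting it if it exceeds its time bound. Return the output of the guess with the largest $ab$ among those that have one. By \eqref{eq:start},
\[
\mathcal M\le\nu ab\,(2k/\nu)^p\le8\mu k^p\le8k^{3+\epsilon}.
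\]
The correct guess has an output, so the density is at least $\sqrt\beta\,d(S,T)/32$. Replacing $\epsilon$ by $\epsilon/2$ absorbs the logarithmic factors.
\end{proof}

\subsection{Exploring without listing the layers}\label{sec:explore}

The procedure $\Explore$ has a depth $D\le4\ell$ and a query budget $Q\le k^4$. It stops at once if it finds a star or exhausts the budget. A \emph{threshold} is a power of two in $[1/4,k^7]$, and $J\le7\ell$ is the number of thresholds. We put $\Gamma=\eta^2\sqrt\mu/s$.

Again we explore a tree. A node at depth $t\le D$ is named by a sequence of thresholds $j_1,\ldots,j_t$. The layers alternate between the two sides, starting with the side of $N(v)$, and $\tau_t$ is the parameter of the side of layer $t$. Put
\[
g_0=\infty,\qquad g_t=\tau_t/j_t,\qquad \pi_t=g_1\cdots g_t,\qquad\pi_0=1.
\]
A node is created only if
\begin{equation}\label{eq:admissible}
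\pi_t\le(2k/\nu)(8J)^t.
\end{equation}

A node at depth $t$ holds two objects. The first is a multiset $Z_{t-1}$ of \emph{sources}. It defines
\[
y_t(w)=\frac1s\cdot\#\{\text{copies in $Z_{t-1}$ that are adjacent to $w$}\},
\]
a vector that the algorithm usually does not know. The second is a \emph{test}, which either rejects a vertex $w$ or accepts it with an estimate $\hat y_t(w)\in[1/2,4]$. The coins of the test are fixed once for each vertex, and are generated when they are first needed. So the test defines a set and a vector,
\[
U_t=\{w:\ y_t(w)>0\text{ and $w$ is accepted}\},\qquad x_t=y_t\one_{U_t}.
\]
At the root, $Z_{-1}$ consists of $s$ copies of $v$, and $U_0=N(v)$ with $\hat y_0=y_0=1$ on it.

A child with threshold $j_{t+1}$ is built in two steps, each with fresh randomness. An \emph{entry} of $Z_{t-1}$ is a pair consisting of a copy in $Z_{t-1}$ and a position among the first $ab$ of its list.

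\paragraph{Step 1: the sources $Z_t$.} Let $\sigma=s/j_{t+1}$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\max\{g_t,g_{t+1}\}>\Gamma$, read all entries of $Z_{t-1}$, so that $y_t$ is known. For each $w$ with $1/4\le y_t(w)\le8$, draw a Poisson number of copies with mean $\sigma y_t(w)$. If the number is positive, test $w$, and put the copies in $Z_t$ if $w$ is accepted.
\item Otherwise read each entry of $Z_{t-1}$ with probability $2\sqrt\sigma/s$. Test each vertex $w$ that appears at least twice. If it is accepted, put one copy in $Z_t$ with probability $1/(2\hat y_t(w))$.
\end{enumerate}
Check each copy in $Z_t$ for a star. If $Z_t$ is empty, the child is abandoned.

\paragraph{Step 2: the test at depth $t+1$.}
\begin{enumerate}[label=(\alph*),nosep]
\item If $g_{t+1}>\Gamma$, read all entries of $Z_t$. The test accepts $w$ if $1/2\le y_{t+1}(w)\le4$, with $\hat y_{t+1}(w)=y_{t+1}(w)$. It makes no further queries.
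\item Otherwise put
\[
\rho=\frac{\eta g_{t+1}}{\Gamma}\le\eta,\qquad r=\frac{\eta\sqrt\mu}{\tau_{t+1}}\le1,\qquad\text{so that}\quad r\rho=\frac{s}{j_{t+1}}.
\]
Read each entry of $Z_{t-1}$ with probability $\rho/s$, and store the vertices found in a \emph{table} $W_t$.

To test $w$, give the positions of its list independent uniform priorities in $[0,1]$. Read those of priority at most $r$, in increasing order of priority. A neighbor is a \emph{hit} if it lies in $W_t$ and the test at depth $t$ accepts it; that test is called only on members of $W_t$. Reject as soon as there are more than $4s$ hits. At the end, reject if there are fewer than $s/2$ hits. Otherwise accept, and let $\hat y_{t+1}(w)$ be the number of hits divided by $s$.
\end{enumerate}

\medskip
For the analysis, the outcome of a test is defined in this way even for a vertex with a long list. Actually testing such a vertex would produce a star.

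Let $A$ be the adjacency matrix of $G$. The vectors $y_t$ and $\hat y_t$ both approximate
\[
z_t=Ax_{t-1}/j_t.
\]
The proofs of Lemmas~\ref{lem:accuracy} and~\ref{lem:cost} are in Appendix~\ref{app:technical}.

\begin{lemma}[Accuracy]\label{lem:accuracy}
With probability at least $1-k^{-10}$, every child that is built or abandoned is \emph{good}. At depth $t$, this means that every $w$ on the side of layer $t$ that lies in $H$ or has $y_t(w)>0$ satisfies the following, where $\delta_t=O(\eta t)$ and $\delta_t\le1/10$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $w\in U_t$, then $1/4\le y_t(w)\le8$ and $|\ln(\hat y_t(w)/y_t(w))|\le\delta_t$.
\item If $y_t(w)\ge1/4$, then $y_t(w)\le2z_t(w)$.
\item If $1\le z_t(w)<2$, then $w\in U_t$.
\item The test of $w$ reads only positions of priority at most $r\min\{1,8/z_t(w)\}$.
\end{enumerate}
\end{lemma}

Call this the \emph{good event}. On it, let $\bar z_0=\one_{N(v)}$ and $\bar z_t=2A\bar z_{t-1}/j_t$. By (a), (b) and induction, $x_t\le2z_t\le\bar z_t$ for $t\ge1$. For any $\xi\ge2\lambda(G)/\sqrt{ab}$, each step multiplies $\tau_t\|\bar z_t\|_2^2$ by at most $\xi^2g_t^2$. With \eqref{eq:admissible}, this gives
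\begin{equation}\label{eq:linear}
\tau_t\|\bar z_t\|_2^2\le\nu ab\,\pi_t^2\xi^{2t},
\qquad
\nu ab\,\pi_i\pi_{i'}\le4\mu k^2(8J)^{i+i'}.
\end{equation}

\begin{lemma}[Cost]\label{lem:cost}
There is $\Lambda=\ell^{O(1)}$ such that, for every $\xi\ge2\lambda(G)/\sqrt{ab}$, the number $q$ of queries made by $\Explore$ satisfies
\[
\E[q\,\one_{\mathrm{good}}]\le k^2\sqrt\mu\;\Lambda(1+\xi^{-2})\sum_{t=0}^{D-1}(\Lambda\xi^2)^t.
\]
\end{lemma}

\begin{lemma}[The target survives]\label{lem:survive}
Suppose that the guess is correct, the good event holds, and $\Explore$ neither finds a star nor exhausts its budget. Then there is a path to depth $D$ along which $h_t=m(U_t\cap H)$ satisfies
\[
h_{t+1}\ge\max\Bigl\{\frac{ab}{J},\ \frac{g_{t+1}h_t}{8J}\Bigr\}.
\]
Each threshold $j_{t+1}$ on the path is determined by the node at depth $t$.
\end{lemma}

\begin{proof}
We have $h_0\ge ab$. Given the node at depth $t$, let $B=U_t\cap H$. At least $h_t$ edges go from $B$ to $H$. Since $|U_t|\le Qab\le k^6$, each of their endpoints $w$ has $1/4\le(Ax_t)(w)\le8k^6$. Classify these endpoints by the threshold $j$ with $j\le(Ax_t)(w)<2j$, and let $j_{t+1}$ be a class that receives at least $h_t/J$ of the edges.

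As $x_t\ge1/4$ on $B$, each vertex of this class has at most $\min\{|B|,8j_{t+1}\}$ neighbors in $B$. So the mass of the class is at least the claimed maximum. It is also at most $h_*$, and induction gives $\pi_{t+1}\le(8J)^{t+1}h_*/(ab)$, which is \eqref{eq:admissible}. The child is therefore created. By Lemma~\ref{lem:accuracy}(c), $U_{t+1}$ contains the class, so the child is not abandoned.
\end{proof}

\subsection{Estimation and recovery}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume that $\Lambda\ge2(8J)^2$. Put $\xi=(2\Lambda)^{-1/2}$ and $D=4\ell$. Let $Q=\widetilde O(k^{5/2})$ be $100\ell^2$ times the bound of Lemma~\ref{lem:cost} for these values. Run $\Explore$ for each guess. Call the guess \emph{positive} if the run finds a star, exhausts its budget, or builds a node at depth $D$ that is not abandoned. By Lemma~\ref{lem:survive}, the correct guess is positive on its good event.

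By Lemma~\ref{lem:spectral}, there is $\alpha=\ell^{O(1)}$ such that $d^*(G)<\sqrt{ab}/\alpha$ implies $2\lambda(G)/\sqrt{ab}\le\xi$. Consider a guess with $d^*(G)<\sqrt{ab}/\alpha$. It finds no star. By Markov's inequality, the probability that its good event holds and its budget is exhausted is at most $1/(100\ell^2)$. Since $8J\xi\le1/2$, \eqref{eq:linear} gives
\[
\|x_{D-1}\|_2^2\le4k^3\,4^{-(D-1)}<1/16
\]
on the good event. Every positive coordinate of $x_{D-1}$ is at least $1/4$, so $U_{D-1}$ is empty, and all nodes at depth $D$ are abandoned.

Hence, with probability at least $0.9$, no such guess is positive and the correct guess is positive. We return $\sqrt{ab}/\alpha$ for the positive guess with the largest $ab$, or $0$ if there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Write $d=d(S,T)$. Let $D=\lceil c_1\epsilon\ell/\log_2\ell\rceil$ for a small constant $c_1$. For each guess, run $\Explore$ with budget $k^{5/2+\epsilon/2}$. At each node of depth $D$ with $ab|Z_{D-1}|\le k^{5/2}$, read all entries of $Z_{D-1}$ and form
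\[
U=\{w:y_D(w)\ge1/4\}.
\]
Run $\Search(U,h)$, with $p=9/4$, for each power of two $h\in[1,h_*]$ for which $\mathcal M\le k^{5/2}$. Among all outputs and stars, return one from the guess with the largest $ab$. There are at most $J^D\le k^{\epsilon/2}$ nodes at depth $D$, so this takes $O_\epsilon(k^{5/2+\epsilon})$ queries. With high probability, every output has density $\Omega(\sqrt{ab})$ for its guess.

We show that the correct guess yields an output. For it, Lemma~\ref{lem:spectral} allows $\xi=\Theta(\ell)$ in Lemma~\ref{lem:cost}. The bound there is then $k^{5/2}\ell^{O(D)}$, so for small $c_1$ the budget is exhausted with probability $o(1)$. If no star is found, consider the path of Lemma~\ref{lem:survive}.

Let $\xi_0=2\lambda(G_0)/\sqrt{ab}=O(\ell^{1-C/\epsilon})$. For large $C$ we have $8J\xi_0\le1/2$ and $(8J\xi_0)^{2(D-1)}\le k^{-2}$. Put $N_t=\tau_t\|x_t\|_2^2$. On $H$ we have $x_t\le8$. Outside $H$ we have $x_t\le2z_t$, and all edges at such vertices belong to $G_0$. Therefore $N_t\le64h_t+\xi_0^2g_t^2N_{t-1}$. Since $g_t\le8Jh_t/h_{t-1}$ and $h_t\ge ab/J$,
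\[
\frac{N_t}{h_t^2}\le\frac{64J}{ab}+(8J\xi_0)^2\frac{N_{t-1}}{h_{t-1}^2}.
\]
As $N_0/h_0^2\le1$, we conclude that
\begin{equation}\label{eq:pure}
N_{D-1}\le129J\,h_{D-1}^2/(ab).
\end{equation}

Given the node at depth $D-1$, the expected value of $ab|Z_{D-1}|$ is at most $8sg_DN_{D-1}$, by \eqref{eq:sources} below. By \eqref{eq:pure} this is $\widetilde O(h_*^2/(ab))=\widetilde O(k^2)$. So with probability $1-o(1)$ the set $U$ is formed. It contains $U_D$, so $h'=m(U\cap H)$ is at least $h_D\ge ab/J$. By Lemma~\ref{lem:accuracy}(b) and \eqref{eq:pure},
\[
m(U\setminus H)\le16\xi_0^2g_D^2N_{D-1}=O(J)\,h_D^2/(ab).
\]
Thus $m(U)=O(J)\,h'^2/(ab)$. For the power of two $h\in(h'/2,h']$ we get
\[
\mathcal M=O(J)\,\frac{h_*^2}{ab}\Bigl(\frac{h_*}{h}\Bigr)^{1/4}=\widetilde O(k^{9/4}).
\]
This call is therefore made, and by Proposition~\ref{prop:search} it has an output.

So the returned sets satisfy $e(X,Y)=\Omega(d\sqrt{|X||Y|})$. At most $d^*(G_0)\sqrt{|X||Y|}$ of these edges lie in $G_0$, which is an $o(1)$ fraction. Writing $n=|X\cap S|\,|Y\cap T|$, we obtain
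\[
\Omega\bigl(d\sqrt{|X||Y|}\bigr)=e(X\cap S,Y\cap T)\le\min\{2d\sqrt n,\ n\}.
\]
The first bound gives $n=\Omega(|X||Y|)$, and hence both overlap statements. The second gives $n=\Omega(d\sqrt n)$, that is, $n=\Omega(d^2)$.
\end{proof}

\section{Limitations on the number of queries}

Both lower bounds hide a complete bipartite graph $K_{k,k}$ in a forest of maximum degree $\Delta=\Theta(k^2/\alpha^2)$. Such a forest has density below $k/\alpha$. The proofs are in Appendix~\ref{app:lower}.

\begin{itemize}[leftmargin=*]
\item \emph{Deterministic algorithms.} The seed has $\Delta$ neighbors, each with a list of length $\Delta$. Unless a constant fraction of these $\Delta^2$ entries is read, an adversary can place the target in the unread positions.
\item \emph{Randomized algorithms.} The target looks like a tree until the algorithm closes a cycle. A path of length four is a cycle of the target with probability about $k^3/\Delta^4$. After $Q$ queries there are at most $Q^2$ paths to try, so $Q$ must be of order $\Delta^2/k^{3/2}$.
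\end{itemize}

With $\alpha=\ell^{C/\epsilon}$, the hard instances satisfy the hypothesis of Theorem~\ref{thm:main}(ii), because $d^*(G)\le k+d^*(G_0)\le2k$.

\section{Conclusion}

The deterministic query exponent of local bipartite densest subgraph is $4$. The randomized exponent is $5/2$, both for polylogarithmic estimation and for recovering a block that stands out by a polylogarithmic factor.

Two questions remain. First, what is the exponent for returning a dense pair in an arbitrary graph? Our estimator may certify a dense subgraph that it cannot afford to list, and we know only the bounds $5/2$ and $3$. Second, can the polylogarithmic factors in Theorem~\ref{thm:main} be made constant? Our cost analysis passes through the spectral radius, which can exceed the density by a logarithmic factor, so this would need a different way to pay for the recursion.

\appendix

\section{Technical lemmas for the local algorithms}\label{app:technical}

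\subsection{Accuracy of the samples and tests}

\begin{proof}[Proof of Lemma~\ref{lem:accuracy}]
The root satisfies (a) with $\delta_0=0$. Condition on a good node at depth $t$, including the coins of its test, and consider a child with threshold $j=j_{t+1}$.

\emph{The sources.} The numbers of copies of different vertices in $Z_t$ are independent, since different vertices occupy different entries. In Step~1(a), the number of copies of $u$ is Poisson with mean $\sigma x_t(u)$.

In Step~1(b) we have $\sigma=sg_{t+1}/\tau_{t+1}\le s\Gamma/\mu\le\eta^2$. A vertex $u$ occupies $sy_t(u)$ entries, so it appears at least twice with probability at most
\begin{equation}\label{eq:collision}
\binom{sy_t(u)}{2}\frac{4\sigma}{s^2}=2\sigma y_t(u)\bigl(y_t(u)-1/s\bigr).
\end{equation}
For $u\in U_t$, its expected number of appearances is at most $16\eta$, and $sy_t(u)\ge s/4$. So the probability is $(1\pm O(\eta))2\sigma y_t(u)^2$, and $u$ enters $Z_t$ with probability $(1\pm O(\eta))\sigma y_t(u)^2/\hat y_t(u)$. In both cases,
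\begin{equation}\label{eq:law}
\E[\text{copies of $u$ in $Z_t$}]=e^{\pm(\delta_t+O(\eta))}\,\sigma x_t(u).
\end{equation}
Hence $sy_{t+1}(w)$ is a sum of independent Bernoulli or Poisson variables, with mean $e^{\pm(\delta_t+O(\eta))}s\,z_{t+1}(w)$.

\emph{The hits.} In Step~2(b), vertices enter $W_t$ independently. The probability is at most $\rho y_t(u)$ for every $u$, and it is $(1\pm O(\eta))\rho y_t(u)$ for $u\in U_t$. Fix $w$ and $r'\le r$. The number of neighbors of $w$ that lie in $W_t\cap U_t$ and have priority at most $r'$ is a sum of independent Bernoulli variables. Since $r\rho=s/j$, its mean is
\[
(1\pm O(\eta))\,(r'/r)\,s\,z_{t+1}(w).
\]

\emph{Concentration.} A sum of either kind with mean $\bar n$ lies within $\eta\max\{\bar n,s\}$ of $\bar n$, except with probability $2e^{-\eta^2s/3}\le k^{-100}$. We apply this to $sy_{t+1}(w)$, to the hit count with $r'=r$, and, if $z_{t+1}(w)>8$, to the hit count with $r'=8r/z_{t+1}(w)$.

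It suffices to consider target vertices and neighbors of those members of $U_t$ whose lists are short, because a source with a long list ends the run. There are at most $Q(ab)^2+2k$ such vertices. At most $J(Q+1)$ children are attempted in the whole run, since each node that is not abandoned costs a query. So a union bound applies.

Suppose that all these estimates hold. If $w$ is accepted, then $\hat y_{t+1}(w)\in[1/2,4]$, which forces $z_{t+1}(w)\in[0.4,5]$. The additive errors are then relative errors of size $O(\eta)$. In Step~2(a), $\hat y_{t+1}=y_{t+1}$. In Step~2(b), $\hat y_{t+1}(w)=(1\pm O(\eta))z_{t+1}(w)$ and $y_{t+1}(w)=e^{\pm(\delta_t+O(\eta))}z_{t+1}(w)$. This proves (a), with $\delta_{t+1}=\delta_t+O(\eta)$. Since $D\le4\ell$, a small enough $c_0$ keeps every $\delta_t$ below $1/10$.

Statements (b) and (c) follow from the same estimates. For (d), if $z_{t+1}(w)>8$, then there are more than $4s$ hits of priority at most $8r/z_{t+1}(w)$, so the test has stopped by that point.
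\end{proof}

For a good node at depth $t$ we have $x_t\le4x_t^2$ coordinatewise, and $ab\sigma=sg_{t+1}\tau_t$. So \eqref{eq:law} implies
\begin{equation}\label{eq:sources}
\E\bigl[\,ab\,|Z_t|\,\bigr]\le8s\,g_{t+1}\,\tau_t\|x_t\|_2^2,
\end{equation}
where the expectation is conditional on that node.

\subsection{The cost of the exploration}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Fix thresholds $j_1,\ldots,j_{t+1}$ satisfying \eqref{eq:admissible}. We bound the expected cost of building the corresponding child, on the event that its ancestors are good. The budget and the stars can only shorten the run.

\emph{Reading entries.} The child reads entries of $Z_i$ for $i\in\{t-1,t\}$. The multiset $Z_{-1}$ has $sab\le sk^2$ entries. For $i\ge0$, by \eqref{eq:sources} and \eqref{eq:linear}, the expected number of entries of $Z_i$ is at most $8s\,\nu ab\,\pi_i\pi_{i+1}\xi^{2i}$. The expected fraction that is read is at most
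\[
\ell^{O(1)}\,\frac{\max\{1,g_{i+1},g_{i+2}\}}{\sqrt\mu},
\]
where $g_{i+2}$ is omitted if $i=t$. Indeed, all entries are read only when one of these $g$'s exceeds $\Gamma$. The table reads a fraction at most $g_{i+2}/\Gamma$, Step~1(b) a fraction at most $2\sqrt{g_{i+2}/\mu}$, and the star checks a fraction $1/(ab)$. Now
\[
\pi_i\pi_{i+1}\max\{1,g_{i+1},g_{i+2}\}=\max\{\pi_i\pi_{i+1},\ \pi_{i+1}^2,\ \pi_i\pi_{i+2}\}.
\]
So by \eqref{eq:linear}, reading costs at most $k^2\sqrt\mu\,\ell^{O(t+1)}(1+\xi^{-2})\xi^{2t}$ in expectation.

\emph{A bound for one test.} Put $c_i=0$ if $g_i>\Gamma$. Otherwise let $r$ be the rate of the test at depth $i$, and define
\[
c_i(w)=1+\sum_{\text{positions}}\one\bigl[\text{priority}\le r\min\{1,8/z_i(w)\}\bigr]\,\bigl(1+\one[u\in W_{i-1}]\,c_{i-1}(u)\bigr).
\]
The sum is over the first $ab$ positions of the list of $w$, and $u$ is the neighbor in the position, if there is one. By Lemma~\ref{lem:accuracy}(d), on good nodes $c_i(w)$ bounds the number of queries used to test $w$, including the star check and all recursive calls.

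Condition on a good node at depth $i-1$. Then $y_i$ and $c_i$ are independent, because they use different coins. By \eqref{eq:law}, and since $sy_i(w)$ is a sum of independent Bernoulli or Poisson variables,
\begin{equation}\label{eq:moments}
\E\,y_i(w)\le2z_i(w),\qquad \E\,y_i(w)\bigl(y_i(w)-1/s\bigr)\le4z_i(w)^2.
\end{equation}
Using $r\,ab\le\nu\sqrt\mu$ and $r\rho=s/j_i$, we also have
\[
\E\,c_i(w)\le1+\min\{1,8/z_i(w)\}\Bigl(\nu\sqrt\mu+\frac{s}{j_i}\sum_{u\sim w}y_{i-1}(u)c_{i-1}(u)\Bigr).
\]
Let $\mathcal E_i$ be the event that the ancestors at depths below $i$ are good, and let $f_i(w)=\E[\one_{\mathcal E_i}z_i(w)c_i(w)]$, with $f_0=0$. Multiply the last display by $z_i(w)$ and take expectations. Since $2z_i\le\bar z_i$ on $\mathcal E_i$, the first bound in \eqref{eq:moments}, applied at depth $i-1$, gives
\[
f_i\le\nu\sqrt\mu\,\bar z_i+\frac{16s}{j_i}Af_{i-1}.
\]
By induction and the definition of $\bar z_i$,
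\begin{equation}\label{eq:recursion}
f_i\le\nu\sqrt\mu\,(9s)^i\,\bar z_i.
\end{equation}
The early stopping rule is what makes this recursion linear: it cancels the factor $z_i(w)$ in front of the sum.

\emph{All tests.} Step~1 tests a vertex $w$ with probability at most $8\sigma y_t(w)(y_t(w)-1/s)$. In case~(b) this follows from \eqref{eq:collision}. In case~(a) it holds because the probability is at most $\sigma y_t(w)$ and $y_t(w)\ge1/4$. By \eqref{eq:moments} and \eqref{eq:recursion}, the expected cost of these tests is at most
\[
32\sigma\sum_w\E\bigl[\one_{\mathcal E_t}z_t(w)^2c_t(w)\bigr]\le16\sigma\langle\bar z_t,f_t\rangle\le16\sigma\nu\sqrt\mu\,(9s)^t\|\bar z_t\|_2^2.
\]
We have $\sigma\nu\sqrt\mu=sg_{t+1}\tau_t/\sqrt\mu$. So by \eqref{eq:linear} this cost is at most
\[
16s(9s)^t\,\frac{\nu ab\,\pi_t\pi_{t+1}}{\sqrt\mu}\,\xi^{2t}\le k^2\sqrt\mu\,\ell^{O(t+1)}\xi^{2t}.
\]
There are at most $J^{t+1}$ nodes at depth $t+1$. Summing over $0\le t<D$ proves the lemma.
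\end{proof}

\section{Lower bounds}\label{app:lower}

Let $\Delta=\lfloor k^2/(10\alpha^2)\rfloor$, so that $\Delta\ge4k$ for large $k$. In a forest of maximum degree $\Delta$, sets with $|X|\le|Y|$ satisfy both $e(X,Y)\le2|Y|$ and $e(X,Y)\le\Delta|X|$. Multiplying these bounds shows that the forest has density at most
\begin{equation}\label{eq:forest}
\sqrt{2\Delta}\le0.45\,k/\alpha.
\end{equation}
A complete bipartite target with $k$ vertices per side is cohesive and has density $k$.

\subsection{Deterministic algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $G_1$ be the tree in which the seed $v$ has $\Delta$ children, each with $\Delta-1$ leaves as children. Suppose that the algorithm makes fewer than $\Delta^2/8$ queries on $G_1$. At most $\Delta/4$ children of $v$ receive $\Delta/2$ or more queries. So we can choose a set $T$ of $k$ children, each with at least $k-1$ unread positions that lead to leaves. These leaves have not been seen.

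Delete $k-1$ such leaves at each vertex of $T$. Fill the vacated positions with $k-1$ new vertices, the same ones for all of $T$. In the resulting graph $G$, the new vertices together with $v$ form a set $S$ that is completely joined to $T$, and the other edges form a forest.

The algorithm has the same run on $G$ as on $G_1$. If it outputs sets, they avoid the new vertices, so they have density below $k/\alpha$ by \eqref{eq:forest}. If it outputs an estimate, this must be at most $0.45k/\alpha$ on $G_1$ and at least $k/\alpha$ on $G$. In either case it fails.
\end{proof}

\subsection{Randomized algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Suppose that the algorithm makes at most $Q=\lfloor\Delta^2/(100k^{3/2})\rfloor$ queries. Let $G_1$ be the tree rooted at $v$ in which all vertices at depth at most $Q$ have degree $\Delta$ and those at depth $Q+1$ are leaves. Let $G$ consist of a complete bipartite target $(S,T)$ with $v\in S$, with pendant trees attached so that every vertex within distance $Q$ of the target has degree $\Delta$ and all others are leaves. In both graphs, give the vertices random distinct identifiers from a common large range, and order every list uniformly at random.

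Run the algorithm on $G_1$, and let $\mathcal T$ be the tree of vertices that it sees. It has at most $Q+1$ nodes. Using independent randomness, define a map $\varphi$ from $\mathcal T$ to $G$. The root goes to $v$. The children of a node go to distinct uniformly random neighbors of its image, excluding the image of its parent. Until a vertex is reached by a second route, the answers have the same distribution in $G$ as in $G_1$. So the two runs can be coupled to agree whenever $\varphi$ is injective, with $\varphi(\mathcal T)$ being the set of vertices seen in $G$.

If $\varphi$ is not injective, choose two nodes with the same image at minimum distance in $\mathcal T$. The path between them maps to a cycle. So it has at least five nodes, and its image lies in $S\cup T$.

Fix such a path in $\mathcal T$, and let $y$ be an endpoint of largest depth. Reveal the images of the path and of its ancestors from the top down, leaving $y$ for last. Each image other than that of the root is uniform among at least $\Delta-2$ vertices, of which at most $k$ lie in $S\cup T$. At least three nodes of the path are neither its top node nor $y$, and each of them lands in $S\cup T$ with conditional probability at most $k/(\Delta-2)$. Then $y$ lands on the image of the other endpoint with probability at most $1/(\Delta-2)$. Hence
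\[
\Pr[\varphi\text{ is not injective}]\le\binom{Q+1}{2}\frac{k^3}{(\Delta-2)^4}\le0.01.
\]
By \eqref{eq:forest}, no estimate is valid for both graphs. So an estimator cannot succeed with probability $2/3$ on both.

Now suppose that the algorithm outputs sets $X,Y\subseteq\mathcal T$, where $Y$ is on the side opposite to $v$. A node of $Y$ maps into $T$ only if its ancestor at depth one does, which has probability $k/\Delta$. So with probability at least $0.89$, the map $\varphi$ is injective and $|\varphi(Y)\cap T|\le10k|Y|/\Delta$. In that event, the target edges contribute at most
\[
\frac{|\varphi(X)\cap S|}{\sqrt{|X|}}\cdot\frac{|\varphi(Y)\cap T|}{\sqrt{|Y|}}\le\sqrt k\cdot\sqrt{\frac{10k^2}{\Delta}}=O(\alpha\sqrt k)=o(k/\alpha)
\]
to the density of the output, since $\alpha\le k^{1/5}$. The other edges form a forest, and contribute at most $0.45k/\alpha$. So the output has density below $k/\alpha$ with probability at least $0.89$. Averaging gives a fixed choice of identifiers and list orders on which the algorithm fails with at least this probability.
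\end{proof}

\end{document}
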